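\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\C}{\mathbb C}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fy}{\mathfrak y}

\begin{document}

\title{Strominger connection and pair symmetric curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Zheng proved that a K\"ahler-like Strominger (Bismut) connection has parallel torsion. We keep only the pair symmetry $R(X,Y,Z,W)=R(Z,W,X,Y)$ of its curvature and determine exactly how the torsion can then fail to be parallel. Locally, the manifold is the product of one with parallel torsion and of explicit conformally K\"ahler factors. In the complete simply connected case each of these factors is homothetic to $\C^d$ with the metric $|dz|^2/(1+|z|^2)$. Consequently, on a compact Hermitian manifold the Strominger connection has parallel torsion if and only if its curvature is pair symmetric.
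\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ carries exactly one connection $\nabla^s$ which preserves $g$ and $J$ and whose torsion $T^s$ defines a $3$-form $H(X,Y,Z)=g(T^s(X,Y),Z)$. It is called the {\em Strominger} or {\em Bismut connection} \cite{Strominger}, \cite{Bismut}. Its curvature
$$R(X,Y,Z,W)=g\big(\nabla^s_X\nabla^s_YZ-\nabla^s_Y\nabla^s_XZ-\nabla^s_{[X,Y]}Z,\,W\big)$$
has in general fewer symmetries than a Riemannian curvature tensor. Throughout, manifolds are connected and dimensions are complex.

The connection is {\em K\"ahler-like} if $R$ has all the symmetries of a K\"ahler curvature tensor. Angella, Otal, Ugarte and Villacampa \cite{AOUV} conjectured that on a compact manifold this forces $g$ to be pluriclosed, that is, $dH=0$. Zhao and Zheng \cite[Theorem 1]{ZZ1} proved the conjecture by showing that $\nabla^s$ is K\"ahler-like if and only if $dH=0$ and $\nabla^sH=0$. The difficult part is the parallelness of the torsion. The complete simply connected manifolds in this class were then classified by Barbaro, Pediconi and Tardini \cite{BPT}.

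Metrics with $\nabla^sH=0$ are called {\em Bismut torsion parallel}, or {\em BTP}. They need not be K\"ahler-like, but they are always {\em pair symmetric}, by which we mean
$$R(X,Y,Z,W)=R(Z,W,X,Y).$$
For vectors $x,y,z,w$ of type $(1,0)$, pair symmetry reads
\begin{equation}\label{eq:pair}
R(x,y,z,\overline w)=0,\qquad R(x,\overline y,z,\overline w)=R(z,\overline w,x,\overline y).
\end{equation}
The best converse known to us is a later theorem of Zhao and Zheng \cite[Theorem 1.1]{ZZ2}, which generalizes their first one. For a unitary frame $\{e_i\}$ put
$$\Ric(Q)(x,\overline y)=\sum_i\big(R(x,\overline y,e_i,\overline e_i)-R(e_i,\overline y,x,\overline e_i)\big),$$
and let $\chi$ be the $(1,0)$ vector field dual to Gauduchon's torsion $1$-form $\eta$. The theorem says that $g$ is BTP if and only if it satisfies \eqref{eq:pair} together with
\begin{equation}\label{eq:extra}
\nabla^s\Ric(Q)=0\qquad\mbox{and}\qquad \Ric(Q)(\chi,\cdot)=0 .
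\end{equation}
We refer to \cite{Ivanov}, \cite{IS} for curvature symmetries of general connections with skew torsion, and to \cite{IU} for related criteria for parallel torsion when the holonomy lies in $SU(3)$.

In this paper we drop \eqref{eq:extra} and determine what pair symmetry alone implies. Exactly one new family of metrics appears.

\begin{definition}
A Hermitian manifold $(N^d,g)$ with $d\geq2$ is called {\bf exceptional} if $g=g_0/\varphi$, where $g_0$ is K\"ahler and $\varphi$ is a positive function such that, for some real constant $b$,
$$\Hess_{g_0}\varphi=b\,g_0\qquad\mbox{and}\qquad a:=b\varphi-\tfrac12|d\varphi|^2_{g_0}\neq0 .$$
\end{definition}

The first equation makes $a$ a constant, and its solutions are classical. If $b\neq0$, then where $d\varphi\ne0$ the metric $g_0$ is locally a K\"ahler cone with radial coordinate $\rho$, and $\varphi=\frac ab+\frac b2\rho^2$. (The excluded value $a=0$ gives the Vaisman metrics.) If $b=0$, then $g_0$ locally splits off a flat factor $\C$, on which $\varphi$ is a real affine function.

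\begin{theorem}\label{thm1}
A Hermitian manifold is pair symmetric if and only if every point has a neighborhood holomorphically isometric to a product
$$M_0\times N_1\times\cdots\times N_r,\qquad r\geq0,$$
where $M_0$ is BTP (possibly a point) and each $N_\alpha$ is exceptional. The number $r$ does not depend on the point, and the manifold is BTP exactly when $r=0$.
\end{theorem}

Completeness leaves, up to scale, a single exceptional factor in each dimension.

\begin{theorem}\label{thm2}
A complete, simply connected Hermitian manifold is pair symmetric if and only if it is the product of a complete BTP manifold and finitely many (possibly no) factors
$$\Big(\C^d,\ c\,\frac{|dz|^2}{1+|z|^2}\Big),\qquad d\geq2,\quad c>0 .$$
\end{theorem}

On compact manifolds both conditions in \eqref{eq:extra} are therefore redundant.

\begin{theorem}\label{thm3}
The Strominger connection of a compact Hermitian manifold has parallel torsion if and only if its curvature is pair symmetric.
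\end{theorem}

This statement is sharp. By Theorem \ref{thm2}, compactness cannot be weakened to completeness, and by Proposition \ref{prop2} neither identity in \eqref{eq:pair} can be omitted. Without compactness, either one of the conditions \eqref{eq:extra} suffices, and so does a single scalar condition.

\begin{theorem}\label{thm4}
A pair symmetric Hermitian manifold is BTP as soon as one of the following holds on some non-empty open set:
\begin{enumerate}
\item the trace of $\Ric(Q)$ is constant;
\item $\Ric(Q)(\chi,\cdot)=0$;
\item the torsion has constant norm;
\item $\eta$ has constant norm (for instance, $g$ is balanced);
\item $g$ is Gauduchon.
\end{enumerate}
\end{theorem}

Since a K\"ahler-like connection has $\Ric(Q)=0$, this contains the main theorem of \cite{ZZ1} as well; see Remark \ref{rem1}.

The proof starts from the first order identities and the commutation formula used in \cite{ZZ1}, \cite{ZZ2}. By these identities the Chern torsion is a Lie bracket on each holomorphic tangent space, a point of view exploited for parallel torsion in \cite{Ni} and, with the Strominger torsion, in \cite{BPT}. Here the bracket varies from point to point. We decompose its derivative along the derived algebra, and obtain a normal form at a generic point. An ordinary differential equation then carries the normal form to all points.

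Section \ref{sec2} fixes the notation and treats conformally K\"ahler metrics. In Section \ref{sec3} we derive the basic identities and prove Theorems \ref{thm1}--\ref{thm3} assuming the normal form, Proposition \ref{prop1}, which is established in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{thm4} and the compact examples.

\section{Preliminaries}\label{sec2}

Write $\nabla=\nabla^s$ and $V=T^{1,0}M$, with Hermitian product $(x,y)=g(x,\overline y)$ and local unitary frame $\{e_i\}$. Vectors denoted by lower case letters lie in $V$. A star denotes the adjoint, $\Pi_B$ the orthogonal projection onto a subspace $B$, and $\cyc$ a cyclic sum. We put $x\wedge y=x\otimes y-y\otimes x$, so that $\Lambda^2V\subset V\otimes V$.

Let $T:V\otimes V\to V$ be the torsion of the Chern connection $\nabla^c$. The Lie bracket of vector fields will not appear again, and we write
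$$[x,y]=\ad_xy=T(x,y).$$
In this notation the standard formulas \cite[\S2]{ZZ2} become
\begin{gather}
\nabla_xy=\nabla^c_xy-[x,y],\qquad \nabla_{\overline x}\,y=\nabla^c_{\overline x}\,y+\ad_x^*y,\label{eq:conn}\\
T^s(x,y)=-[x,y],\qquad T^s(x,\overline y)=\overline{\ad_x^*y}-\ad_y^*x.\label{eq:Ts}
\end{gather}
In particular $H$ has type $(2,1)+(1,2)$, and $g$ is BTP if and only if $\nabla T=0$. The torsion $1$-form is $\eta(x)=-\tr\ad_x=(x,\chi)$.

We shall use the Ricci identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T^s(X,Y)}$, the first Bianchi identity
\begin{equation}\label{eq:bianchi}
\cyc_{X,Y,Z}R(X,Y,Z,W)=\cyc_{X,Y,Z}\big\{(\nabla_XH)(Y,Z,W)+g(T^s(X,Y),T^s(Z,W))\big\},
\end{equation}
and its consequence
\begin{equation}\label{eq:diff}
\begin{split}
2R(X,Y,Z,W)-2R(Z,W,X,Y)={}&(\nabla_XH)(Y,Z,W)-(\nabla_YH)(X,Z,W)\\
&-(\nabla_ZH)(W,X,Y)+(\nabla_WH)(Z,X,Y).
\end{split}
\end{equation}
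By a lemma of Ivanov \cite[Lemma 3.4]{Ivanov} (see also \cite[\S2]{IS}), a metric connection with torsion $3$-form $H$ has pair symmetric curvature if and only if $\nabla H$ is a $4$-form.

For $\xi\in V\otimes V$ and $l\in V$, let $\xi^l\in V$ be the contraction given by $(x\otimes y)^l=(y,l)\,x$. Our main object is the endomorphism $\Psi$ of $V\otimes V$ defined by
$$\Psi(x,y)^l=(\nabla_{\overline l}\,T)(x,y).$$
It vanishes on symmetric tensors, so it takes values in $\Lambda^2V$ whenever it is self-adjoint. The next lemma is essentially contained in \cite{ZZ2}.

\begin{lemma}\label{lemma1}
Consider the conditions {\rm(A)} $\nabla_xT=0$ for all $x\in V$, and {\rm(B)} $\Psi^*=\Psi$. Then {\rm(A)} implies the first identity in \eqref{eq:pair}, {\rm(B)} implies the second, and $g$ is pair symmetric if and only if both conditions hold.
\end{lemma}

\begin{proof}
Since $H$ has no $(3,0)$ part, (A) says that the components of $\nabla H$ of total type $(3,1)$ vanish, and this is the only way in which they can be totally skew. Since $(\nabla_{\overline w}H)(x,y,\overline z)=-(\Psi(x,y),z\otimes w)$, (B) says that the components of type $(2,2)$ of the real tensor $\nabla H$ are totally skew. Now apply \eqref{eq:diff} and Ivanov's lemma.
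\end{proof}

\begin{lemma}\label{lemma2}
Let $g=g_0/\varphi$, with $g_0$ K\"ahler of dimension $d\geq2$, and put $\lambda=-\partial\log\varphi$. Then
\begin{equation}\label{eq:lck}
[x,y]=\lambda(x)y-\lambda(y)x .
\end{equation}
Condition {\rm(A)} holds if and only if $\Hess_{g_0}\varphi$ has no $(2,0)$ part, and {\rm(B)} holds if and only if its $(1,1)$ part is $b\,g_0$ for a constant $b$. When both hold,
$$\Psi(x,y)=f\,x\wedge y,\qquad f=b-|\lambda|^2=a/\varphi .$$
Thus $g$ is pair symmetric but not BTP exactly when $(g_0,\varphi)$ is as in the definition of an exceptional manifold.
\end{lemma}

\begin{proof}
Let $\nabla^0$ be the Levi-Civita connection of $g_0$. On $V$ we have $\nabla^c=\nabla^0+\lambda\otimes\mathrm{Id}$, which gives \eqref{eq:lck}. Writing $\lambda=(\cdot,h)$, we get from \eqref{eq:conn}
$$\nabla_xy=\nabla^0_xy+\lambda(y)x,\qquad \nabla_{\overline x}\,y=\nabla^0_{\overline x}\,y+\overline{\lambda(x)}\,y-(y,x)h .$$
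Hence
$$(\nabla_x\lambda)(y)=-\varphi^{-1}\Hess_{g_0}\varphi(x,y),\qquad
(\nabla_{\overline x}\lambda)(y)=-\varphi^{-1}\Hess_{g_0}\varphi(y,\overline x)+|\lambda|^2(y,x).$$
The first formula settles (A). Write the second expression as $(Ay,x)$, with $A$ self-adjoint. Then $\Psi(x,y)=y\otimes Ax-x\otimes Ay$. This is skew for all $x,y$ only if $A$ is a scalar $-f$, and in that case $\Psi(x,y)=f\,x\wedge y$ is self-adjoint. So (B) means $\sqrt{-1}\partial\overline\partial\varphi=b\,\omega_0$ for a function $b$, which is constant because the K\"ahler form $\omega_0$ is closed and $d\geq2$. Finally $f=b-|\lambda|^2$ and $|\lambda|^2=|d\varphi|_{g_0}^2/(2\varphi)$.
\end{proof}

\section{Pair symmetric metrics}\label{sec3}

In this section and the next, $g$ is pair symmetric. Then $R(x,y)=0$, so by (A) and \eqref{eq:bianchi} the bracket satisfies the Jacobi identity. Moreover, on all tensors,
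\begin{equation}\label{eq:ricci}
\nabla^2_{x,y}-\nabla^2_{y,x}=\nabla_{[x,y]} .
\end{equation}
Let $\fd=[V,V]$ be the derived algebra and $\fc=\fd^\perp$. Define
$$E(x,y,z)=\cyc\,\Psi([x,y],z),\qquad E'(x,y)=\sum_iE(x,y,e_i)^{e_i},\qquad Sx=\sum_i\Psi(x,e_i)^{e_i}.$$
The operator $S$ is self-adjoint, and $(\nabla_{\overline l}\,\eta)(x)=(Sx,l)$. By the Jacobi identity $\eta([x,y])=0$, that is, $\chi\in\fc$. Applying $\nabla_{\overline l}$ to this equation gives
\begin{equation}\label{eq:chi}
S[x,y]=\Psi(x,y)^\chi .
\end{equation}

\begin{lemma}\label{lemma3}
The following identities hold:
\begin{align}
E(x,y,z)&=\cyc\,(\ad_x\otimes1)\Psi(y,z),\label{eq:cocycle}\\
(\nabla_m\Psi)(x,y)&=\tfrac12\big\{\Psi(m,[x,y])+\Psi([m,x],y)+\Psi(x,[m,y])\big\}\label{eq:dPsi}\\
&=\Psi(m,[x,y])+\tfrac12E(x,y,m),\notag\\
E([m,p],x,y)&=-E([x,y],m,p).\label{eq:Eskew}
\end{align}
\end{lemma}

\begin{proof}
Applying $\nabla_{\overline l}$ to the Jacobi identity gives \eqref{eq:cocycle}. By (B) we have $\Psi(x,y)=(\nabla_yT^*)x$, so \eqref{eq:ricci} applied to $T^*$ yields
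$$(\nabla_m\Psi)(x,y)+(\nabla_y\Psi)(m,x)=\Psi(x,[m,y]).$$
Solving this equation together with its two cyclic permutations gives \eqref{eq:dPsi}.

By \eqref{eq:dPsi} and the Jacobi identity, $(\nabla_pE)(x,y,z)=\frac12\cyc_{x,y,z}E([x,y],z,p)$. So, with $w=[x,y]$,
\begin{align*}
(\nabla^2_{p,m}\Psi)(x,y)={}&\Psi(p,[m,w])+\tfrac12E(m,w,p)\\
&+\tfrac14\big\{E(w,m,p)+E([y,m],x,p)+E([m,x],y,p)\big\}.
\end{align*}
The $3$-form $E$ is a Lie algebra coboundary with trivial coefficients, hence is closed:
$$E([y,m],x,p)+E([m,x],y,p)-E([y,p],x,m)-E([p,x],y,m)=-E(w,m,p)-E([m,p],x,y).$$
Also $\Psi(p,[m,w])-\Psi(m,[p,w])+E(m,w,p)=\Psi([p,m],w)$. Therefore
$$(\nabla^2_{p,m}\Psi-\nabla^2_{m,p}\Psi)(x,y)=\Psi([p,m],w)+\tfrac14E(w,m,p)-\tfrac14E([m,p],x,y).$$
By \eqref{eq:ricci} and \eqref{eq:dPsi} the left side equals $\Psi([p,m],w)-\frac12E([m,p],x,y)$. This proves \eqref{eq:Eskew}.
\end{proof}

\begin{lemma}\label{lemma4}
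The tensor $E$ takes values in $\Lambda^2\fd$, and
\begin{equation}\label{eq:TPsi}
T\Psi(x,y)=[Sx,y]+[x,Sy]-E'(x,y).
\end{equation}
Moreover $E'(x,y)=0$ if $[x,y]=0$, and also if $x,y\in\fd$.
\end{lemma}

\begin{proof}
The values of $E$ are skew, and lie in $\fd\otimes V$ by \eqref{eq:cocycle}, so they lie in $\Lambda^2\fd$. Contracting \eqref{eq:cocycle} gives \eqref{eq:TPsi}. The sum defining $E'$ may be taken over a unitary basis of $\fd$, so it remains to show that $E(u,x,y)=0$ for $u\in\fd$ in the two stated cases.

By \eqref{eq:Eskew} there is a skew bilinear map $\beta$ on $\fd$ with $E(u,x,y)=\beta(u,[x,y])$. This settles the first case. For $u,v\in\fd$, the equality $E(u,v,y)=-E(v,u,y)$ says that $\beta(u,\ad_yv)=\beta(\ad_yu,v)$. A commutator of two $\beta$-symmetric operators is $\beta$-skew. So for $y\in\fd$ the operator $\ad_y$ is both, and $E(u,v,y)=0$.
\end{proof}

Call a subspace $B$ of a fiber of $V$ a {\em block} if $\dim B\geq2$ and there is a real number $f\neq0$ with
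\begin{equation}\label{eq:block}
\Psi(z,l)=f\,z\wedge\Pi_Bl\qquad\mbox{for all }z\in B,\ l\in V.
\end{equation}
Two blocks $B,B'$ are equal or orthogonal. Indeed, suppose $z'\in B'$ and $\Pi_Bz'\neq0$. For every $z\in B$ not proportional to $\Pi_Bz'$, the non-zero tensor $\Psi(z,z')=f\,z\wedge\Pi_Bz'$ lies in $\Lambda^2B'$, so $z\in B'$. Thus $B\subset B'$, and likewise $B'\subset B$.

Our main technical result is the following normal form.

\begin{proposition}\label{prop1}
At some point of $M$, the Lie algebra $V$ is an orthogonal direct sum of ideals $V_0\oplus B_1\oplus\cdots\oplus B_r$, where $\Psi(V_0,V)=0$, each $B_\alpha$ is a block, and the bracket on $B_\alpha$ has the form \eqref{eq:lck} for some $\lambda_\alpha\in B_\alpha^*$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm1} (assuming Proposition \ref{prop1})}]
Products as in the theorem are pair symmetric by Lemmas \ref{lemma1} and \ref{lemma2}. For the converse we may assume that $M$ is simply connected. Take a curve starting at the point given by Proposition \ref{prop1}, write its velocity as $m+\overline m$, and trivialize $V$ along it by parallel transport. The pair $(T,\Psi)$ then solves the system
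\begin{equation}\label{eq:ode}
\dot T(x,y)=\Psi(x,y)^m,\qquad \dot\Psi=G+G^*,
\end{equation}
where $G$ is the right side of \eqref{eq:dPsi}, a polynomial in $T$, $\Psi$ and $m$.

Let $L$ be the real vector space of pairs $(T,\Psi)$ of the form described in Proposition \ref{prop1}, for the fixed decomposition of $V$. Here we allow an arbitrary skew bracket $T_0$ on $V_0$, arbitrary $\lambda_\alpha\in B_\alpha^*$, and arbitrary real constants $f_\alpha$ in \eqref{eq:block}. At points of $L$ the right side of \eqref{eq:ode} lies in $L$, and the system reads
\begin{equation}\label{eq:odeL}
\dot T_0=0,\qquad \dot\lambda_\alpha=-f_\alpha\,(\cdot,\Pi_{B_\alpha}m),\qquad \dot f_\alpha=2f_\alpha\,\mathrm{Re}\,\lambda_\alpha(\Pi_{B_\alpha}m).
\end{equation}
By uniqueness the solution stays in $L$, and no $f_\alpha$ ever vanishes. So the blocks at the end point are precisely the parallel translates of the $B_\alpha$. The holonomy group therefore permutes the $B_\alpha$. Being connected, it preserves each of them. Thus the decomposition extends to parallel subbundles, and the normal form holds everywhere.

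By \eqref{eq:Ts}, $H$ is a sum of $3$-forms on the corresponding real distributions. So the Levi-Civita connection $\nabla-\frac12T^s$ preserves each distribution, and agrees on it with $\nabla$ in the directions of the others. By the de Rham theorem, $g$ and $J$ are locally products. The factor tangent to $V_0$ is BTP. On the factor tangent to $B_\alpha$, \eqref{eq:odeL} gives $\lambda_\alpha=-\partial\log\varphi$ with $\varphi=1/|f_\alpha|$. Hence $g_0=\varphi g$ has zero Chern torsion, and this factor is exceptional by Lemma \ref{lemma2}. Finally, in any such product $r$ is the number of blocks, which is the same at all points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
The displayed metrics are complete and exceptional. Conversely, if $M$ is complete, simply connected and pair symmetric, the splitting above is global. Let $N$ be one of its exceptional factors. As $\partial f=f\lambda$ and $|\lambda|^2=b-f$, we have on $N$
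$$|df|^2=2f^2(b-f).$$
The function $f=a/\varphi$ is not constant on any open set, since otherwise $b=a=0$.

Suppose $f<0$, and follow a unit speed gradient line of $u=-f$ from a point where $du\neq0$. Along it $\dot u=u\sqrt{2(u+b)}$, so $u$ tends to infinity in finite time. This contradicts completeness. Hence $0<f\leq b$, and so $\varphi\geq a/b>0$. The K\"ahler metric $g_0=\varphi g$ is then complete. By Tashiro's theorem \cite{Tashiro}, a complete manifold carrying a function whose Hessian is a non-zero constant multiple of the metric is a Euclidean space. Thus $(N,g_0)=\C^d$ and, after a translation, $\varphi=\frac ab+\frac b2|z|^2$. Rescaling $z$ gives the stated metric.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
BTP metrics are pair symmetric by \eqref{eq:diff}. Conversely, let $M$ be compact and pair symmetric, and apply Theorem \ref{thm2} to its universal cover. There $\tr S=\sum_\alpha d_\alpha(d_\alpha-1)f_\alpha$, where $f_\alpha$ is a positive multiple of $1/(1+|z_\alpha|^2)$ on the factor $\C^{d_\alpha}$. If such a factor occurs, then $\tr S$ is positive with infimum zero. This is impossible for the pullback of a continuous function on $M$.
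\end{proof}

\section{The splitting of the torsion}\label{sec4}

We now prove Proposition \ref{prop1}. We work on a non-empty open set, which we shrink finitely many times so that $\fd$, $\ker\Psi$, the spaces $\fn_k$ below, and the eigenspaces of $S$ are smooth subbundles. By (A), $\fd$ is preserved by $\nabla_m$ for $m\in V$.

For a section $w=T\xi$ of $\fd$ we have $\nabla_{\overline l}\,w\equiv(\Psi\xi)^l$ modulo $\fd$, and the class of the left side depends only on the value of $w$. As $\Psi\xi$ is skew, it follows that
\begin{equation}\label{eq:kerT}
\Psi(\ker T)\subset\Lambda^2\fd .
\end{equation}
So if $\pi:V\to V/\fd$ is the projection, there is a unique $K:\fd\to V\otimes(V/\fd)$ with $(1\otimes\pi)\Psi=KT$. Its components $K_c:\fd\to V$, for $c\in\fc$, are given by $K_c[x,y]=\Psi(x,y)^c$. If $\{c_j\}$ is a unitary basis of $\fc$ and $K_j=K_{c_j}$, then
\begin{equation}\label{eq:II}
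\nabla_{\overline l}\,w\equiv-\sum_j(K_jw,l)\,c_j\pmod{\fd}.
\end{equation}
Since $E$ has values in $\Lambda^2\fd$, \eqref{eq:dPsi} and \eqref{eq:chi} give
\begin{equation}\label{eq:dK}
\nabla_mK=K\ad_m,\qquad K_\chi=S|_{\fd}.
\end{equation}

\begin{lemma}\label{lemma5}
We have $\Psi=T^*\kappa T+\Psi_{\fd}$, where $\kappa$ is a self-adjoint endomorphism of $V$ vanishing on $\fc+[\fd,\fd]$, and $\Psi_\fd$ is self-adjoint with image in $\Lambda^2\fd$ and $T\Psi_\fd=0$. Moreover $K_c=-\ad_c^*\kappa$ on $\fd$.
\end{lemma}

\begin{proof}
Let $c\in\fc$. By \eqref{eq:cocycle}, and then by differentiating with the help of \eqref{eq:dK},
\begin{equation}\label{eq:cyc}
\cyc_{x,y,z}[x,K_c[y,z]]=0,\qquad \cyc_{x,y,z}[x,K_c[m,[y,z]]]=0 .
\end{equation}
In the first identity apply $\ad_m$ to $x$, $y$ and $z$ in turn, add the results, and subtract the second identity. This gives $\cyc_{x,y,z}[[m,x],K_c[y,z]]=0$. So $[[m,x],K_c[y,z]]$ is skew in each pair of arguments and satisfies the Bianchi identity. It is therefore symmetric under exchange of the pairs:
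\begin{equation}\label{eq:comm}
[u,K_cv]=[v,K_cu]\qquad(u,v\in\fd).
\end{equation}
Differentiating again, $[u,K_c[m,v]]=[v,K_c[m,u]]$. The first identity in \eqref{eq:cyc}, applied to $m,u,v$, now reduces to $[m,K_c[u,v]]=0$. Thus $K_c[\fd,\fd]$ is central.

Let $z$ be central and put $q=K_c^*z\in\fd$. By (B), $\Psi(z,c)=T^*q$. This tensor lies in $\Lambda^2\fd$ by \eqref{eq:kerT}, so $q\perp[c,V]$. By Lemma \ref{lemma4},
$$|T^*q|^2=(T\Psi(z,c),q)=([Sz,c],q)=0 .$$
As $T^*$ is injective on $\fd$, we get $q=0$. So the image of $K_c$ is orthogonal to the center, and consequently $K_c[\fd,\fd]=0$.

It follows that $\Psi$ preserves $\fd\otimes\fd$, hence commutes with $\Pi=\Pi_{\fd\otimes\fd}$. Put $\Psi_\fd=\Pi\Psi$. The self-adjoint operator $\Psi-\Psi_\fd$ vanishes on $\ker T$ by \eqref{eq:kerT}, so it equals $T^*\kappa T$ for a self-adjoint $\kappa$ vanishing on $\fc$. It also vanishes on $\fd\otimes\fd$, so $\kappa[\fd,\fd]=0$. For $u,v\in\fd$, Lemma \ref{lemma4} and \eqref{eq:comm} with $c=\chi$ give $T\Psi(u,v)=[Su,v]+[u,Sv]=0$. Finally $(K_cw,l)=(T^*\kappa w,l\otimes c)=-(\kappa w,[c,l])$.
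\end{proof}

Put $\fn_0=\fd\cap\ker\kappa$ and $\fn_{k+1}=\{w\in\fn_k:[V,w]\subset\fn_k\}$. This chain stabilizes at the largest ideal $\fn$ of $V$ contained in $\fn_0$, and $[\fd,\fd]\subset\fn$. Let $\fw=\fd\cap\fn^\perp$, and note that $\im\kappa\subset\fw$.

\begin{lemma}\label{lemma6}
The bundle $\fn$ is parallel, and $S\fn=0$. Moreover $\Psi_\fd=\Psi_\fw+\Psi_\fn$, where the summands are self-adjoint with images in $\Lambda^2\fw$ and $\Lambda^2\fn$ respectively.
\end{lemma}

\begin{proof}
Since $\fd=[\fc,V]+[\fd,\fd]$, Lemma \ref{lemma5} shows that $\ker K=\fn_0$. So $\fn$ is the common kernel in $\fd$ of the maps $K\ad_{x_1}\cdots\ad_{x_k}$, $k\geq0$. By \eqref{eq:dK} it is preserved by $\nabla_m$ and killed by $S$.

Next, $T\Psi_\fd=0$ and $\Psi_\fd T^*=0$ imply $\fn_0=T(\ker\Psi)$. By \eqref{eq:dPsi}, $\im\nabla_m\Psi\subset\im\Psi$, so the adjoint $\nabla_{\overline m}\Psi$ vanishes on $\ker\Psi$. Thus $\nabla_{\overline m}$ preserves $\ker\Psi$. As $\nabla_{\overline m}(T\xi)=(\Psi\xi)^m+T\nabla_{\overline m}\xi$, it also preserves $\fn_0$.

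Suppose that $\nabla_{\overline m}$ preserves $\fn_k$. Let $w$ be a section of $\fn_{k+1}$ and $w'=\nabla_{\overline m}w\in\fn_k$. Then $[\fd,w']\subset[\fd,\fd]\subset\fn_k$. For a section $c$ of $\fc$ we have $\Psi(c,w)=T^*\kappa[c,w]=0$, so
$$[c,w']=\nabla_{\overline m}[c,w]-[\nabla_{\overline m}c,w]\in\fn_k .$$
Hence $w'\in\fn_{k+1}$. By induction $\fn$ is parallel.

Differentiating $[V,\fn]\subset\fn$ gives $\Psi(V,\fn)\subset\fn\otimes V$, and so $\Psi(V,\fn)\subset\Lambda^2\fn$. Being self-adjoint, $\Psi$ then vanishes on $\fn^\perp\otimes\fn$ and preserves $\Lambda^2\fn^\perp$. This gives the last assertion.
\end{proof}

Let $D_x=\Pi_\fw\ad_x|_\fw$ be the action of $x$ on $\fw\cong\fd/\fn$. Since $D_u=0$ for $u\in\fd$, these operators commute. Put $\widehat D_x=D_x\otimes1+1\otimes D_x$.

\begin{lemma}\label{lemma7}
On $\fw\otimes\fw$ we have $(D_m\otimes1)\Psi_\fw=(1\otimes D_m)\Psi_\fw$, and $\Psi_\fw$ commutes with $\widehat D_m$ and $\widehat D_m^*$.
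\end{lemma}

\begin{proof}
For sections $u,v$ of $\fw$, the bracket $[u,v]$ lies in $\fn$, and so does $\nabla_{\overline l}\,[u,v]$. Expanding the latter and using \eqref{eq:II}, we obtain, with $D_j=D_{c_j}$,
\begin{equation}\label{eq:PsiW}
\Psi(u,v)=\Psi_\fw(u,v)=\sum_j\big(D_jv\otimes K_ju-D_ju\otimes K_jv\big).
\end{equation}
The bundle $\fw$ is preserved by $\nabla_m$. The right side is a contraction of $K$ with the tensor $D:(V/\fd)\otimes\fw\to\fw$, and $\nabla_mD=0$. Apply $\nabla_m$, use \eqref{eq:dPsi} and \eqref{eq:dK}, and project the first factor to $\fw$. This gives
$$\tfrac12\Psi_\fw\widehat D_m(u\otimes v)=\sum_j\big(D_jv\otimes K_jD_mu-D_ju\otimes K_jD_mv\big).$$
On the other hand, by \eqref{eq:PsiW} and commutativity, $\Psi_\fw\widehat D_m(u\otimes v)$ equals the same sum plus $(D_m\otimes1)\Psi_\fw(u,v)$. Hence $(D_m\otimes1)\Psi_\fw=\frac12\Psi_\fw\widehat D_m$. The right side has skew values, so the left side equals $(1\otimes D_m)\Psi_\fw$. Adding the two gives $\widehat D_m\Psi_\fw=\Psi_\fw\widehat D_m$, and we take adjoints.
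\end{proof}

Let $\fu\subset\fw$ be the smallest subspace with $\im\Psi_\fw\subset\Lambda^2\fu$. The next two lemmas are pointwise.

\begin{lemma}\label{lemma8}
The space $\fu$ is contained in a sum of blocks orthogonal to $\fn$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma7} the groups $\exp(tD_x^*)$ preserve $\im\Psi_\fw$, so the commuting operators $D_x^*$ preserve $\fu$. Suppose $\fu\ne0$, and let $\varepsilon\in\fu$ be a common eigenvector: $D_x^*\varepsilon=\overline{\nu(x)}\varepsilon$, where $\nu=(\cdot,h)$ and $h\in\fc$. Put $F=\kappa\ad_h:V\to\fw$. Pairing \eqref{eq:PsiW} with $\varepsilon\otimes l$ and using $\sum_j\nu(c_j)K_j=K_h=-F^*$, we find $(\Psi_\fw(u,v),\varepsilon\otimes l)=(u\otimes v,\varepsilon\wedge Fl)$. That is,
\begin{equation}\label{eq:eps}
\Psi_\fw(\varepsilon,l)=\varepsilon\wedge Fl\qquad\mbox{for all } l\in V.
\end{equation}
As $0\ne\varepsilon\in\fu$, the left side is not identically zero. So $\fy=\C\varepsilon+F(V)=\C\varepsilon+F(\fw)$ is a subspace of $\fu$ of dimension at least two.

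Let $y\in\fy\setminus\C\varepsilon$. Then $\varepsilon\wedge y\in\im\Psi_\fw$, so Lemma \ref{lemma7} gives $D_x\varepsilon\cdot y=D_xy\cdot\varepsilon$ in the symmetric algebra. By unique factorization, $D_x$ multiplies $\varepsilon$ and $y$ by the same scalar, which must be $\nu(x)$. Thus $D_x=\nu(x)$ on $\fy$. Applying $\widehat D_x^*$ to \eqref{eq:eps} with $l\in\fw$ shows that $D_x^*\fy\subset\fy$. Hence $D_x^*=\overline{\nu(x)}$ on $\fy$, and \eqref{eq:eps} holds with any $y\in\fy$ in place of $\varepsilon$.

Taking $l=y$ gives $y\wedge Fy=0$, so $F$ is a scalar $f$ on $\fy$, and $f$ is real because $\Psi_\fw$ is self-adjoint. If $l\perp\fy$, then $\Psi_\fw(y,l)=y\wedge Fl$ lies in $\Lambda^2\fy$, and by self-adjointness it is also orthogonal to $\Lambda^2\fy$. So it vanishes for all $y\in\fy$, and $Fl=0$. Thus $F=f\,\Pi_\fy$, with $f\neq0$ and hence $h\neq0$. Since $Fy=\kappa D_hy=|h|^2\kappa y$, we have $\kappa=f/|h|^2$ on $\fy$.

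We claim that
$$\Pi_\fy[x,x']=\nu(x)\Pi_\fy x'-\nu(x')\Pi_\fy x .$$
If $x$ or $x'$ lies in $\fd$, this follows from the formula for $D^*$ on $\fy$. Let $x,x'\in\fc$. As $F\fc=0$ and $\kappa$ is a non-zero scalar on $\fy$, we have $\Pi_\fy[h,\fc]=0$. Projecting the Jacobi identity for $h,x,x'$ to $\fy$ then gives $|h|^2\Pi_\fy[x,x']=0$. This proves the claim, which says that $T^*y=h\wedge y$ for $y\in\fy$.

Put $B=\C h\oplus\fy$. For $y\in\fy$ and $l\in V$, Lemmas \ref{lemma5} and \ref{lemma6} give
\begin{align*}
\Psi(h,l)&=T^*Fl=f\,h\wedge\Pi_Bl,\\
\Psi(y,l)&=-\nu(l)\,T^*\kappa y+y\wedge Fl=f\,y\wedge\Pi_Bl .
\end{align*}
So $B$ is a block orthogonal to $\fn$, and $B\cap\fu=\fy$. The orthogonal complement of $\fy$ in $\fu$ is again invariant under the $D_x^*$. If it is not zero, we choose the next eigenvector in it. Distinct blocks are orthogonal, so finitely many repetitions exhaust $\fu$.
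\end{proof}

Denote by $V_\mu$ the eigenspace of $S$ with eigenvalue $\mu$, so that $V_0=\ker S$.

\begin{lemma}\label{lemma9}
We have $\Psi=\sum_\mu\Psi_\mu$, where $\Psi_\mu$ is self-adjoint with image in $\Lambda^2V_\mu$. Moreover $T\Psi_0=0$.
\end{lemma}

\begin{proof}
Let $V'$ be the orthogonal complement of the sum of $\fn$ and the blocks in Lemma \ref{lemma8}. Then $\Psi$ is the direct sum of its restrictions to these blocks, of $\Psi_\fn$, and of an operator $\Phi$ with image in $\Lambda^2V'$. The operator $S$ is a non-zero scalar on each block and vanishes on $\fn$, and $T\Psi_\fn=0$. So it suffices to show that $\Phi$ splits along the eigenspaces of $S$, with zero component on the kernel.

As $V'\perp\fu+\fn$, we have $\Psi_\fd(V,V')=0$. Hence $\Phi=T^*\kappa T$ on $V'\otimes V'$, and $E(x,y,z)=0$ for $x,y,z\in V'$ by the Jacobi identity. Contracting \eqref{eq:cocycle} with $l$ and applying $T^*\kappa$, we get $\cyc\,\Phi(x,\Phi(y,z)^l)=0$. Write $\Phi(e_i,e_k)=\Phi^{jl}_{ik}e_j\otimes e_l$ in a unitary basis of $V'$, with repeated indices summed. The identity becomes
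$$\Phi^{jq}_{pr}\Phi^{rl}_{ik}+\Phi^{jq}_{ir}\Phi^{rl}_{kp}+\Phi^{jq}_{kr}\Phi^{rl}_{pi}=0 .$$
Setting $q=p$ and summing,
\begin{equation}\label{eq:SPhi}
S^j_r\Phi^{rl}_{ik}=\Phi^{jp}_{kr}\Phi^{lr}_{ip}-\Phi^{jp}_{ir}\Phi^{lr}_{kp}.
\end{equation}
The right side is skew in $j$ and $l$. Therefore $(S\otimes1)\Phi=(1\otimes S)\Phi$, and $\Phi$ splits along the eigenspaces of $S$. Its component $\Phi_0$ on the kernel satisfies \eqref{eq:SPhi} and has zero contractions. Setting $j=i$, $l=k$ and summing gives $|\Phi_0|^2=0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop1}}]
We show that the eigenspaces of $S$ give the required decomposition.

\smallskip
{\em Step 1: distinct eigenspaces commute.} Let $\mu\neq0$ and $x\perp V_\mu$. By \eqref{eq:chi} and Lemma \ref{lemma9},
\begin{equation}\label{eq:perp}
[x,V]\perp V_\mu .
\end{equation}
For $y,z\in V_\mu$, \eqref{eq:cocycle} reduces to $E(x,y,z)=(\ad_x\otimes1)\Psi(y,z)$. This tensor is skew and lies in $V_\mu^\perp\otimes V_\mu$, so it is zero. The vectors $\Psi(y,z)^l$ span $V_\mu$ because $\mu\neq0$. Hence $[x,V_\mu]=0$.

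\smallskip
{\em Step 2: the eigenspaces are parallel, and $V_\mu$ is a block for $\mu\neq0$.} Contracting \eqref{eq:dPsi} in a basis of eigenvectors,
\begin{equation}\label{eq:dS}
2(\nabla_mS)x=S[m,x]+\sum_i\big\{\Psi(m,[x,e_i])+\Psi(x,[m,e_i])\big\}^{e_i}.
\end{equation}
By Step 1, Lemma \ref{lemma9} and \eqref{eq:chi}, this vanishes if $m$ and $x$ lie in distinct eigenspaces, and it lies in $V_\mu$ if both lie in $V_\mu$. So $\nabla_mS$ and its adjoint $\nabla_{\overline m}S$ preserve all eigenspaces. It follows that each $V_\mu$ is parallel, that $\nabla_mS=m(\mu)$ on $V_\mu$, and that $m(\mu)=0$ for $m\perp V_\mu$.

Let $\mu\neq0$, so that $d=\dim V_\mu\geq2$, and put $\lambda=\partial\log|\mu|=(\cdot,h)$, with $h\in V_\mu$. The skew part of \eqref{eq:dS} gives
$$\Pi_{V_\mu}[x,y]=\lambda(x)y-\lambda(y)x\qquad(x,y\in V_\mu).$$
Differentiating, we get $\nabla_m\lambda=0$ and $\Psi(x,y)=y\otimes Ax-x\otimes Ay$, where $(Ax,l)=(\nabla_{\overline l}\,\lambda)(x)$. A contraction yields $(d-1)Ax=-Sx$. So $V_\mu$ is a block with $f=\mu/(d-1)$, and
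\begin{equation}\label{eq:dh}
\nabla_{\overline m}h=0,\qquad\nabla_mh=-f\,\Pi_{V_\mu}m .
\end{equation}

\smallskip
{\em Step 3: the eigenspaces are ideals.} By Step 1 and \eqref{eq:perp} it remains to show that $[V_\mu,V_\mu]\perp V_0$ for $\mu\neq0$. Let $z\in V_0$. By Step 1, $\ad_z^*z\perp V_\mu$ and $\ad_h^*h\in V_\mu$. So \eqref{eq:Ts}, \eqref{eq:dh} and the Ricci identity give $R(z,\overline z)h=0$.

Now apply \eqref{eq:bianchi} to $(X,Y,Z,W)=(z,\overline z,h,\overline h)$. The other two curvature terms vanish because the eigenspaces are parallel. The terms with $\nabla H$ vanish because $\Psi(z,h)=0$. Also $T^s(h,z)=0$ and $g(T^s(z,\overline z),T^s(h,\overline h))=0$. What remains is $|T^s(z,\overline h)|^2=0$. Thus $\ad_h^*z=0$ for all $z\in V_0$, that is, $\Pi_{V_0}\ad_h=0$. Applying $\nabla_m$ with $m\in V_\mu$ gives $f\,\Pi_{V_0}\ad_m=0$, as required.

\smallskip
{\em Step 4: $\Psi_0=0$.} This step is modeled on \cite[Lemma 14]{ZZ1}. For $x,y\in V_0$, Lemma \ref{lemma9} and \eqref{eq:TPsi} give $E'(x,y)=0$. So by \eqref{eq:dPsi},
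$$\sum_i(\nabla_{e_i}\Psi)(x,y)^{e_i}=-S[x,y]+\tfrac12E'(x,y)=0 .$$
In a unitary frame of the parallel ideal $V_0$, with repeated indices summed and a comma denoting $\nabla$, this reads $\Psi^{jl}_{ik,l}=0$. From $T\Psi_0=0$ we have $T^j_{ik}\Psi^{ik}_{jl}=0$. Differentiating in the direction $\overline e_l$ and summing,
$$0=\Psi^{jl}_{ik}\Psi^{ik}_{jl}+T^j_{ik}\,\overline{\Psi^{jl}_{ik,l}}=|\Psi_0|^2 .$$
This completes the proof of Proposition \ref{prop1}.
\end{proof}

\section{The proof of Theorem \ref{thm4}}\label{sec5}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
Regard $\Ric(Q)$ as an endomorphism of $V$. For a pair symmetric metric, \eqref{eq:bianchi} applied to $(x,\overline y,e_i,\overline e_i)$ and summed over $i$ gives, with the help of \eqref{eq:Ts},
$$\Ric(Q)=-3S+TT^*+\ad_\chi+\ad_\chi^* .$$
Also, $\tr S$ is a non-zero constant multiple of the divergence of $\eta+\overline\eta$, so $g$ is Gauduchon if and only if $\tr S=0$.

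On an exceptional factor of dimension $d$, with $\lambda=(\cdot,h)$, Lemma \ref{lemma2} gives $S=(d-1)f$, $\chi=-(d-1)h$ and $TT^*=2\ad_h=2\ad_h^*$. Hence
\begin{gather*}
\tr\Ric(Q)=-(d-1)\big((d+4)f+2(d-2)b\big),\qquad \Ric(Q)\chi=-3(d-1)f\chi,\\
|T|^2=2(d-1)(b-f),\qquad |\eta|^2=(d-1)^2(b-f),\qquad \tr S=d(d-1)f .
\end{gather*}
Recall that $f$ vanishes nowhere and is not constant on any open set. So none of the four functions above is constant on an open set, and $\Ric(Q)\chi$ does not vanish on one. On a product, each of these quantities is the sum of the corresponding quantities of the factors. Therefore each of the five conditions forces $r=0$ in Theorem \ref{thm1}.
\end{proof}

\begin{remark}\label{rem1}
Let $\sigma$ be the $4$-form given by the quadratic term in \eqref{eq:bianchi}. When $\nabla H=0$, one has $dH=2\sigma$ (see \cite[\S2]{IS}), so by \eqref{eq:bianchi} a BTP metric is K\"ahler-like exactly when it is pluriclosed. A K\"ahler-like metric is pair symmetric with $\Ric(Q)=0$, hence BTP by Theorem \ref{thm4}. This recovers \cite[Theorem 1]{ZZ1}.
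\end{remark}

Finally we show that both halves of pair symmetry are needed in Theorem \ref{thm3}. The examples come from two known classes of locally conformally K\"ahler metrics: those with holomorphic Lee field \cite{MMO}, and those with potential \cite{OV}.

\begin{proposition}\label{prop2}
Let $n\geq2$. For each of the two identities in \eqref{eq:pair}, the Hopf manifold $(\C^n\setminus\{0\})/(z\sim2z)$ carries a Hermitian metric which satisfies that identity and is not BTP.
\end{proposition}

\begin{proof}
Let $t=\log|z|^2$ and $\psi(t)=e^{t+u(t)}$, where $u$ is non-constant, has period $\log4$, and is so $C^2$-small that $\psi',\psi''>0$. Then $\omega_0=\sqrt{-1}\partial\overline\partial\psi$ is K\"ahler, and both $\omega_0/\psi'$ and $\omega_0/\psi$ descend to the Hopf manifold. The $(1,0)$-gradient of $\psi'$ with respect to $\omega_0$ is the holomorphic field $\zeta=\sum z_i\,\partial/\partial z_i$. By Lemma \ref{lemma2}, the first metric satisfies (A) and the second satisfies (B). By Lemma \ref{lemma1} they satisfy the first and the second identity in \eqref{eq:pair} respectively.

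If the first metric were BTP, then $\partial\overline\partial\psi'=b\,\partial\overline\partial\psi$ for a constant $b$. If the second were BTP, then the $(1,0)$-gradient $(\psi'/\psi'')\zeta$ of $\psi$ would be holomorphic. In either case $\psi''/\psi'$ would be constant. Together with $\psi(t+\log4)=4\psi(t)$, this makes $u$ constant, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOUV} D. Angella, A. Otal, L. Ugarte, and R. Villacampa, \emph{On Gauduchon connections with K\"ahler-like curvature,} Comm. Anal. Geom. {\bf 30} (2022), 961--1006.

\bibitem{BPT} G. Barbaro, F. Pediconi, and N. Tardini, \emph{Pluriclosed manifolds with parallel Bismut torsion,} arXiv:2406.07039.

\bibitem{Bismut} J.-M. Bismut, \emph{A local index theorem for non-K\"ahler manifolds,} Math. Ann. {\bf 284} (1989), 681--699.

\bibitem{Ivanov} S. Ivanov, \emph{Geometry of quaternionic K\"ahler connections with torsion,} J. Geom. Phys. {\bf 41} (2002), 235--257.

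\bibitem{IS} S. Ivanov and N. Stanchev, \emph{The Riemannian Bianchi identities of metric connections with skew torsion and generalized Ricci solitons,} arXiv:2307.03986.

\bibitem{IU} S. Ivanov and L. Ugarte, \emph{Almost Calabi-Yau with torsion 6-manifolds and the instanton condition,} arXiv:2507.01655.

\bibitem{MMO} A. Moroianu, S. Moroianu, and L. Ornea, \emph{Locally conformally K\"ahler manifolds with holomorphic Lee field,} arXiv:1712.05821.

\bibitem{Ni} L. Ni, \emph{Hermitian connections and holonomy with parallel torsions,} arXiv:2611.28243.

\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Locally conformal K\"ahler manifolds with potential,} Math. Ann. {\bf 348} (2010), 25--33.

\bibitem{Strominger} A. Strominger, \emph{Superstrings with torsion,} Nuclear Phys. B {\bf 274} (1986), 253--284.

\bibitem{Tashiro} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields,} Trans. Amer. Math. Soc. {\bf 117} (1965), 251--275.

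\bibitem{ZZ1} Q. Zhao and F. Zheng, \emph{Strominger connection and pluriclosed metrics,} J. Reine Angew. Math. {\bf 796} (2023), 245--267.

\bibitem{ZZ2} Q. Zhao and F. Zheng, \emph{Curvature characterization of Hermitian manifolds with Bismut parallel torsion,} arXiv:2407.10497.

\end{thebibliography}

\end{document}
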